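\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}

\begin{document}

\title[Structure constants in $K_T(\bp^n)$]
{On the structure constants in $T$-equivariant $K$-theory
of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the formulas of Graham and Kumar for the
product in the torus-equivariant $K$-theory of $\bp^n$, in the structure
sheaf basis and in its dual basis. Both formulas are read off from one
application of Newton's interpolation formula in one variable. We also prove
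the positivity of the structure constants in both bases, directly from a
two-term identity, and recover the recurrence relations which they satisfy.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the diagonal torus of $SL_{n+1}(\bc)$, acting on $X=\bp^n$. The
Grothendieck ring $K_T(X)$ of equivariant coherent sheaves is a free module
over the representation ring $R(T)$. One basis is formed by the classes of
the structure sheaves of the Schubert varieties $X_0,\dots,X_n$, a second by
those of the opposite Schubert varieties $X^0,\dots,X^n$, and a third by the
classes $\xi^u=[\co_{X^u}]-[\co_{X^{u+1}}]$, which are dual to the first.
Define structure constants in $R(T)$ by
\begin{gather*}
[\co_{X_u}][\co_{X_v}]=\sum_{w=0}^n b^w_{u,v}[\co_{X_w}],\qquad
[\co_{X^u}][\co_{X^v}]=\sum_{w=0}^n c^w_{u,v}[\co_{X^w}],\\
\xi^u\xi^v=\sum_{w=0}^n p^w_{u,v}\,\xi^w .
\end{gather*}

Such constants are defined for any flag variety $G/P$. Griffeth and Ram
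\cite{GR} conjectured a positivity property for the $b^w_{u,v}$ (equivalently,
the $c^w_{u,v}$), and Graham and Kumar \cite{GK} conjectured one for the
$p^w_{u,v}$. For $\bp^n$ the two conjectures say that
\begin{equation}\label{e.intro}
(-1)^{u+v+w}c^w_{u,v},\quad (-1)^{u+v+w}p^w_{u,v}\ \in\
\bz_+[e^{-\beta}-1]_{\beta\in\Delta^+},
\end{equation}
where $\Delta^+$ is the set of positive roots. The principal result of
\cite{GK} is a pair of closed formulas for the structure constants of $\bp^n$
\cite[Theorems 6.7 and 6.14]{GK}. These lead to recurrence relations
\cite[Theorems 6.11 and 6.17]{GK}, and through them to \eqref{e.intro}
\cite[Theorems 6.12 and 6.18]{GK}.

The purpose of this note is to give a simpler proof of all these statements
(see Theorem \ref{t.formula}, Corollary \ref{c.recurrence} and Theorem
\ref{t.positive}). In \cite{GK}, the constant $p^w_{u,v}$ is written as a
difference of Euler characteristics on intersections of Schubert varieties.
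These are evaluated by means of the equivariant dualizing sheaf, Serre duality
and a generating function in two variables. The case $u=v=n$ is treated
separately, by the self-intersection formula and an induction, and the other
basis calls for a second calculation of the same kind. None of these steps is
needed here. The classes $[\co_{X^u}]$ are Newton polynomials in
$z=[\co_X(-1)]$, so Newton's formula expands any polynomial in $z$ in terms of
them. Applied to $[\co_{X^u}][\co_{X^v}]$ it gives one formula of \cite{GK},
and applied to $z[\co_{X^u}][\co_{X^v}]$ it gives the other. The only
geometry in this calculation is the exact sequence of a hyperplane.

There are other proofs of positivity, which apply to more spaces and are much
longer. Anderson, Griffeth and Miller \cite{AGM} proved both conjectures for
every $G/P$, using homological transversality and Kawamata--Viehweg vanishing.
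Pechenik and Yong \cite{PY} gave a positive tableau rule for the structure
sheaf basis of any Grassmannian. Our argument is special to $\bp^n$ and does
not reprove these general theorems.

The tools we use are classical; see \cite{dB} for Newton interpolation and
divided differences. The closest earlier work is in equivariant cohomology,
where the Schubert classes of $\bp^n$ are also products of linear factors (see
\cite[Chapter 4]{AF}). Tymoczko \cite{Ty} showed, by localization and
induction, that their structure constants are iterated divided differences,
and deduced positivity. In equivariant $K$-theory, interpolation in one
variable has been used by Guillemin and Kogan \cite{GuKo} and, for the affine
Grassmannian, by Brahma \cite{Br}. Samuel \cite[\S2.6]{Sa} obtains the positive
weights in his Pieri rule for double Grothendieck polynomials by iterating a
two-term relation of the same shape as \eqref{e.chevalley} below, which is
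itself a case of the Chevalley formula (cf.\ \cite{GR}). What this note
contributes is the short derivation of the theorems of \cite{GK} from these
tools, for both bases at once.

The note is arranged as follows. Section \ref{s.prelim} contains two lemmas,
one geometric and one algebraic. Section \ref{s.formula} proves the closed
formulas and the recurrences. Section \ref{s.positive} proves positivity, and
does not depend on Section \ref{s.formula} except for the passage from
$c^w_{u,v}$ to $b^w_{u,v}$.

\subsection{Definitions and notation}
Our conventions are those of \cite{GK}. Let $x_1,\dots,x_{n+1}$ be the
homogeneous coordinates on $X$, and let $e^{\eps_i}$ be the character by which
$T$ acts on the $i$-th coordinate axis of $\bc^{n+1}$. Then
$\Delta^+=\{\eps_i-\eps_j : 1\le i<j\le n+1\}$, and the longest element $w_o$
of the Weyl group acts by $w_o\eps_i=\eps_{n+2-i}$. For convenience we put
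$\eps_i=0$ when $i>n+1$. For $i\ge1$ and $k\geq 0$, set
\[
a_i=e^{\eps_i},\qquad \chi_k=\eps_1+\dots+\eps_k,
\]
\[
f_k(y)=\prod_{i=1}^k(1-y/a_i),\qquad D_k=\prod_{i=1}^k(1-ta_i).
\]
Quotients by $D_k$ are expanded as Laurent series in $t$ at $t=0$, and $[h]_m$
denotes the coefficient of $t^m$ in such a series $h$.

For $I\subset\{1,\dots,n+1\}$, let $L_I\subset X$ be defined by $x_i=0$ for
all $i\in I$. The Schubert varieties and their opposites are
\[
X_u=L_{\{u+2,\dots,n+1\}},\qquad X^u=L_{\{1,\dots,u\}};
\]
thus $X^{n+1}$ is empty. We abbreviate $[\co_{X^u}]$ to $\co^u$. Finally,
$z\in K_T(X)$ is the class of the tautological subbundle
$\co_X(-1)\subset\co_X\otimes\bc^{n+1}$.

\section{Preliminary results on $K_T(\bp^n)$}\label{s.prelim}

The first lemma is standard (cf.\ \cite[Corollary 6.6]{GK}).

\begin{lemma}\label{l.classes}
For every $I$, we have $[\co_{L_I}]=\prod_{i\in I}(1-z/a_i)$. In particular,
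$f_k(z)=0$ for $k>n$, and
\begin{equation}\label{e.classes}
\co^u=f_u(z),\qquad \xi^u=\frac{z}{a_{u+1}}\,\co^u\qquad(0\le u\le n).
\end{equation}
\end{lemma}

\begin{proof}
The coordinate $x_i$ is an equivariant map
$\co_X(-1)\to e^{\eps_i}\otimes\co_X$. If $i\notin I$, it is not identically
zero on $L_I$, and so gives an exact sequence
\[
0\to e^{-\eps_i}\otimes\co_{L_I}(-1)\to\co_{L_I}\to\co_{L_{I\cup\{i\}}}\to0 .
\]
(The last term is zero when $L_I$ is a point.) Thus adjoining $i$ to $I$
multiplies the class by $1-z/a_i$. This proves the product formula, and also
that $\co^u-\co^{u+1}=(z/a_{u+1})\co^u$.
\end{proof}

\begin{remark}
The lemma also gives the duality mentioned in the introduction. The product
$[\co_{X_w}]\co^u$ is the class of a nonempty linear subspace if $u\le w$, and
is a multiple of $f_{n+1}(z)=0$ if $u>w$. Its Euler characteristic is
accordingly $1$ or $0$, so $\chi(X,[\co_{X_w}]\xi^u)=\delta_{u,w}$. In
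particular, each of our three families is linearly independent over $R(T)$,
which justifies comparing coefficients below.
\end{remark}

The second lemma is Newton's interpolation formula, with each divided
difference written as a residue at infinity.

\begin{lemma}\label{l.newton}
For any polynomial $g\in R(T)[y]$,
\[
g(z)=\sum_{w=0}^n(-1)^we^{\chi_w}
\Bigl[\frac{g(1/t)}{D_{w+1}}\Bigr]_{-w}\,\co^w .
\]
\end{lemma}

\begin{proof}
Both sides are linear in $g$. Since $f_k$ has degree $k$ and invertible
leading coefficient, we may assume that $g=f_k$ for some $k\ge0$. Now
\begin{equation}\label{e.reverse}
f_k(1/t)=(-t)^{-k}e^{-\chi_k}D_k,
\end{equation}
so the coefficient of $\co^w$ on the right is
$(-1)^{w+k}e^{\chi_w-\chi_k}[D_k/D_{w+1}]_{k-w}$. This is $0$ for $k<w$ and $1$
for $k=w$, because $D_k/D_{w+1}$ is a power series with constant term $1$. It
is $0$ for $k>w$, because $D_k/D_{w+1}$ is then a polynomial of degree
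$k-w-1$. Hence the right side is $\co^k$ if $k\le n$ and $0$ otherwise. By
Lemma \ref{l.classes}, this is $f_k(z)$.
\end{proof}

\section{Structure constants with respect to the structure sheaf basis and
its dual}\label{s.formula}

Write $\tilde c^{\,w}_{u,v}=(-1)^{u+v+w}c^w_{u,v}$ and
$\tilde p^{\,w}_{u,v}=(-1)^{u+v+w}p^w_{u,v}$, and let
\[
A^w_{u,v}=\frac{D_uD_v}{D_{w+1}}
=\frac{\prod_{i=1}^u(1-te^{\eps_i})\,\prod_{i=1}^v(1-te^{\eps_i})}
{\prod_{i=1}^{w+1}(1-te^{\eps_i})}.
\]

\begin{theorem}[Graham--Kumar]\label{t.formula}
For all $0\le u,v,w\le n$,
\begin{align}
\tilde p^{\,w}_{u,v}&=e^{\chi_{w+1}-\chi_{u+1}-\chi_{v+1}}\,
[A^w_{u,v}]_{u+v-w+1},\label{e.p}\\
\tilde c^{\,w}_{u,v}&=e^{\chi_w-\chi_u-\chi_v}\,
[A^w_{u,v}]_{u+v-w}.\label{e.c}
\end{align}
Moreover, $w_o(b^{n-w}_{n-u,n-v})=c^w_{u,v}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l.newton} to $g=y^df_uf_v$. By \eqref{e.classes} and
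\eqref{e.reverse}, the result is
\[
z^d\co^u\co^v=\sum_{w=0}^n(-1)^{u+v+w}e^{\chi_w-\chi_u-\chi_v}\,
[A^w_{u,v}]_{u+v-w+d}\;\co^w .
\]
For $d=0$ this is \eqref{e.c}. For $d=1$, multiply both sides by
$z/(a_{u+1}a_{v+1})$. By \eqref{e.classes}, the left side becomes
$\xi^u\xi^v$, while on the right $z\co^w=a_{w+1}\xi^w$. This gives \eqref{e.p}.

Finally, numbering the coordinates in the opposite order turns $X^u$ into
$X_{n-u}$ and $\eps_i$ into $w_o\eps_i$. So \eqref{e.c}, for this numbering,
says that $b^{n-w}_{n-u,n-v}=w_o(c^w_{u,v})$.
\end{proof}

We do not need the recurrence relations for positivity, but we include them
for completeness. The idea of the proof is that of \cite[Theorem 6.11]{GK}.
Fix $d\in\{0,1\}$. Regarding $\eps_1,\eps_2,\dots$ for the moment as
independent variables, put
\[
M^w_{u,v}=e^{\chi_{w+d}-\chi_{u+d}-\chi_{v+d}},\qquad
F^w_{u,v}=M^w_{u,v}\,[A^w_{u,v}]_{u+v-w+d},
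\]
and put $F^w_{u,v}=0$ if an index is negative. By Theorem \ref{t.formula},
$F^w_{u,v}$ specializes to $\tilde c^{\,w}_{u,v}$ when $d=0$, and to
$\tilde p^{\,w}_{u,v}$ when $d=1$. A prime will denote the substitution
$\eps_i\mapsto\eps_{i+1}$ for all $i$.

\begin{corollary}\label{c.recurrence}
For $u,w\ge0$ and $v\ge1$,
\[
F^w_{u,v}=(e^{\eps_{u+1}-\eps_1}-1)\,(F^{w-1}_{u-1,v-1})'
+e^{\eps_{u+1+d}-\eps_1}\,(F^{w-1}_{u,v-1})' .
\]
\end{corollary}

\begin{proof}
If $w=0$, both sides vanish, since $A^0_{u,v}$ is a polynomial of degree
$u+v-1$. Let $w\ge1$; when $u=0$, omit the terms indexed by $u-1$ in what
follows. Multiplying $D_u=t(a_{u+1}-a_1)D'_{u-1}+D'_u$ by
$D_v/D_{w+1}=D'_{v-1}/D'_w$ gives
\[
A^w_{u,v}=t(a_{u+1}-a_1)(A^{w-1}_{u-1,v-1})'+(A^{w-1}_{u,v-1})' .
\]
Since $\chi_k'=\chi_{k+1}-\eps_1$, we also have
\[
M^w_{u,v}=\frac1{a_1}\,(M^{w-1}_{u-1,v-1})'
=\frac{a_{u+1+d}}{a_1}\,(M^{w-1}_{u,v-1})' .
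\]
Take the coefficient of $t^{u+v-w+d}$ in the first display and multiply it by
$M^w_{u,v}$.
\end{proof}

\section{Positivity in equivariant $K$-theory of $\bp^n$}\label{s.positive}

Let $S=\bz_+[e^{-\beta}-1]_{\beta\in\Delta^+}$ be the set of polynomials in
the $e^{-\beta}-1$ with nonnegative integer coefficients. It is closed under
sums and products, and it contains $a_i/a_j-1$ and $a_i/a_j$ whenever
$1\le j\le i\le n+1$.

\begin{theorem}[Graham--Kumar]\label{t.positive}
For all $0\le u,v,w\le n$, both $\tilde c^{\,w}_{u,v}$ and
$\tilde p^{\,w}_{u,v}$ lie in $S$. Consequently,
\[
(-1)^{n+u+v+w}\,b^w_{u,v}\in\bz_+[e^{\beta}-1]_{\beta\in\Delta^+}.
\]
\end{theorem}

\begin{proof}
Put $\sigma_w=(-1)^w\co^w$ and $\eta_w=(-1)^w\xi^w$, with
$\sigma_{n+1}=\eta_{n+1}=0$. The structure constants of these two bases are
$\tilde c^{\,w}_{u,v}$ and $\tilde p^{\,w}_{u,v}$. By Lemma \ref{l.classes},
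for $k\le n+1$ and $w\le n$,
\[
\sigma_k=\prod_{j=1}^k(z/a_j-1),\qquad z\sigma_k=a_{k+1}\eta_k,\qquad
\eta_w=\sigma_w+\sigma_{w+1}.
\]
Let $(\theta,d)$ stand for either $(\sigma,0)$ or $(\eta,1)$. The last two
identities give $z\theta_w=a_{w+1}\theta_w+a_{w+1+d}\theta_{w+1}$, and hence
\begin{equation}\label{e.chevalley}
\Bigl(\frac z{a_j}-1\Bigr)\theta_w
=\Bigl(\frac{a_{w+1}}{a_j}-1\Bigr)\theta_w
+\frac{a_{w+1+d}}{a_j}\,\theta_{w+1},
\end{equation}
the last term being absent if $w=n$. For $j\le w+1$ the coefficients on the
right lie in $S$. Therefore the set $C=\sum_{w=u}^nS\,\theta_w$ is stable under
multiplication by $z/a_j-1$ for $j\le u+1$, and so under multiplication by
$\sigma_k$ for $k\le u+1$.

By symmetry we may assume that $v\le u$. Since $\theta_u\in C$, and $\theta_v$
is $\sigma_v$ or $\sigma_v+\sigma_{v+1}$, we get $\theta_u\theta_v\in C$. This
is the first assertion. The second follows from the last statement of Theorem
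\ref{t.formula}, because $w_o\Delta^+=-\Delta^+$.
\end{proof}

\begin{remark}
Each use of \eqref{e.chevalley} raises the index by at most one. So the proof
also shows that $c^w_{u,v}=0$ unless $\max(u,v)\le w\le u+v$, and that
$p^w_{u,v}=0$ unless $\max(u,v)\le w\le u+v+1$. These are
\cite[Corollaries 6.15 and 6.8]{GK}.
\end{remark}

\end{document}
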